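\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\barX}{\overline X}

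\title[Monotonicity of Escobar--Yamabe constants]{Monotonicity of Escobar--Yamabe constants for conformal fill-ins of Poincar\'e--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X^{n+1},g_+)$ be a Poincar\'e--Einstein manifold with conformal infinity $(M^n,[h])$ and positive Escobar--Yamabe constants $Y_1,Y_2$. We prove that
\[
\frac{Y_1(\barX,M,[\bar g])}{Y_1(\Sph^{n+1}_+)}\ge\left(\frac{Y_2(\barX,M,[\bar g])}{Y_2(\B^{n+1})}\right)^{\frac{2n}{n+1}},
\]
with equality only for hyperbolic space. This strengthens the inequality conjectured by S.-Y.~A.~Chang and proved by N.~Wu. It follows from the monotonicity of a one-parameter family of conformal invariants, which passes through the two normalized Escobar--Yamabe constants and converges to the normalized Yamabe constant of $M$. We also extend Chang's inequality to metrics with $\Ric\ge-n$ under an optimal decay condition, and identify $Y(M,[h])$ with the best constant in an isoperimetric inequality on $X$.
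\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which conformal manifolds bound a Poincar\'e--Einstein metric? To fix terms, let $X$ be the interior of a compact connected manifold $\barX$ of dimension $N=n+1\ge3$ with boundary $M$. We call a smooth metric $g_+$ on $X$ conformally compact if $\bar g=r^2g_+$ extends to a $C^{3,\alpha}$ metric on $\barX$ for a smooth defining function $r$. Its conformal infinity is $[h]=[\bar g|_{TM}]$. It is Poincar\'e--Einstein if moreover $\Ric_{g_+}=-ng_+$.

Formal solutions near $M$ were constructed by Fefferman and Graham \cite{FG}, and global ones for classes close to the round sphere by Graham and Lee \cite{GL}. In the opposite direction, Gursky and Han \cite{GH} found classes of positive Yamabe type on $\Sph^7$ with no fill-in on the ball. Their obstruction compares the Yamabe constant $Y(M,[h])$ with a conformal invariant of $\barX$, and several sharp comparisons of this kind are now known.

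For $g\in[\bar g]$ write $V(g)=\vol_g(X)$ and $A(g)=\vol_g(M)$. The \textbf{type-I} and \textbf{type-II} Escobar--Yamabe constants \cite{Es1,Es2} are
\begin{equation}\label{eq:Y12}
Y_1=\inf_{g\in[\bar g]}\frac{\int_XR_g+2\int_MH_g}{V(g)^{\frac{n-1}{n+1}}},\qquad
Y_2=\inf_{g\in[\bar g]}\frac{\int_XR_g+2\int_MH_g}{A(g)^{\frac{n-1}{n}}},
\end{equation}
where $H_g$ is the sum of the principal curvatures of $M$. For hyperbolic space they are attained by the hemisphere $\Sph^N_+$ and the Euclidean ball $\B^N$. With $\omega=\vol(\Sph^n)$ we have $Y(\Sph^n)=n(n-1)\omega^{2/n}$, and we set
\[
\theta_M=\left(\frac{\max\{Y(M,[h]),0\}}{Y(\Sph^n)}\right)^{n/2}.
\]

\begin{theoremletter}[Chen--Lai--Wang \cite{CLW}, Wang--Wang \cite{WW1}]\label{thm:A}
If $g_+$ is Poincar\'e--Einstein and $Y(M,[h])>0$, then $(Y_2/Y_2(\B^N))^n\ge\theta_M$. Equality holds only for $\Hy^N$.
\end{theoremletter}

Wang and Wang \cite{WW2} extended this to asymptotically Poincar\'e--Einstein metrics with $\Ric\ge-n$, and Zhou \cite{Z2} proved related comparisons for fractional Yamabe constants. The \textbf{type-I} analogue was conjectured by Chang. After non-sharp estimates of Chang and Ge \cite{CG}, it was settled by Wu.

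\begin{theoremletter}[Wu \cite{Wu}]\label{thm:B}
If $g_+$ is a smooth Poincar\'e--Einstein metric and $Y(M,[h])>0$, then $(Y_1/Y_1(\Sph^N_+))^{N/2}\ge\theta_M$. Equality holds only for $\Hy^N$.
\end{theoremletter}

Our first result shows that the left-hand sides of these two inequalities are themselves ordered.

\begin{theorem}\label{thm:I-II}
Let $(X^N,g_+)$, $N\ge3$, be Poincar\'e--Einstein with $Y_1>0$. Then
\begin{equation}\label{eq:I-II}
\frac{Y_1}{Y_1(\Sph^N_+)}\ge\left(\frac{Y_2}{Y_2(\B^N)}\right)^{\frac{2n}{n+1}},
\end{equation}
and equality holds if and only if $(X,g_+)$ is isometric to $\Hy^N$.
\end{theorem}

The condition $Y_1>0$ is implied by $Y(M,[h])>0$. It is weaker: the hyperbolic solid torus is conformal to $\Sph^1\times\Sph^2_+$ and has flat conformal infinity. By Theorem \ref{thm:A}, the bound \eqref{eq:I-II} is strictly better than that of Theorem \ref{thm:B} on every manifold other than $\Hy^N$.

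Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:I-II} all follow from one monotonicity statement, for which the Einstein equation can be relaxed to
\begin{equation}\label{eq:H}
\Ric_{g_+}\ge-ng_+,\qquad R_{g_+}+nN=o(r^2).\tag{H}
\end{equation}
For $g=\rho^2g_+\in[\bar g]$ put
\[
S_g=R_g-\rho^{-2}(R_{g_+}+nN),\qquad \E(g)=\int_XS_g\,dv_g+2\int_MH_g\,d\sigma_g .
\]
Let $Y_1^*,Y_2^*$ be the constants \eqref{eq:Y12} with $\E$ as numerator. Then $Y_i^*\le Y_i$. In the Einstein case $S_g=R_g$ and $Y_i^*=Y_i$.

For $\tau>-1$ consider the following compactification of $\Hy^N$, where $t$ is the distance from a point:
\[
\B_\tau=(\cosh t+\tau)^{-2}g_{\Hy^N}.
\]
It is a geodesic ball in the space form of curvature $1-\tau^2$, bounded by a unit sphere with principal curvatures $\tau$. Thus $\B_0=\Sph^N_+$ and $\B_1=\B^N$. It is a critical point of the functional of Han and Li \cite{HL},
\[
I_\tau(g)=\E(g)-n(n-1)(1-\tau^2)V(g)-2(n-1)\tau A(g).
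\]
We define the min-max levels
\[
c(\tau)=\begin{cases}
\displaystyle\inf_{g\in[\bar g]}\ \sup_{\lambda>0}I_\tau(\lambda^2g),&-1<\tau\le1,\\[2mm]
\displaystyle\sup_{a>0}\ \inf_{g\in[\bar g],\,A(g)=a}I_\tau(g),&\tau>1,
\end{cases}
\qquad \Theta(\tau)=\frac{c(\tau)}{I_\tau(\B_\tau)} .
\]
If $Y_1^*>0$, maximizing in $\lambda$ gives
\begin{equation}\label{eq:Theta01}
\Theta(0)=\left(\frac{Y_1^*}{Y_1(\Sph^N_+)}\right)^{N/2},\qquad
\Theta(1)=\left(\frac{Y_2^*}{Y_2(\B^N)}\right)^{n}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(X^N,g_+)$, $N\ge3$, be conformally compact and satisfy \eqref{eq:H}. Assume $Y_1^*>0$, which is automatic if $Y(M,[h])>0$. If $X=\Hy^N$, then $\Theta\equiv1$. Otherwise $0<\Theta<1$, the function $\Theta$ is strictly decreasing on $(-1,\infty)$, and
\[
\lim_{\tau\to\infty}\Theta(\tau)=\theta_M .
\]
\end{theorem}

So $\theta_M$ is the exact infimum of the family on each fill-in. In particular, Chang's inequality does not need the Einstein equation.

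\begin{theorem}\label{thm:Ricci}
If $(X^N,g_+)$ is conformally compact, satisfies \eqref{eq:H}, and $Y(M,[h])>0$, then
\begin{equation}\label{eq:Chang}
\frac{Y_1}{Y_1(\Sph^N_+)}\ge\left(\frac{Y(M,[h])}{Y(\Sph^n)}\right)^{\frac n{n+1}},
\end{equation}
with equality exactly for $\Hy^N$. For every $N\ge3$, \eqref{eq:Chang} becomes false if $o(r^2)$ is replaced by $O(r^2)$ in \eqref{eq:H}.
\end{theorem}

Finally, we prove an isoperimetric counterpart. Let $B_\ell\subset\Hy^N$ be a ball of radius $\ell$. For $\theta>0$ define $\I_\theta$ by $\I_\theta(\theta|B_\ell|)=\theta|\partial B_\ell|$, so that $\I_1$ is the isoperimetric profile of $\Hy^N$.

\begin{theorem}\label{thm:iso}
Under the assumptions of Theorem \ref{thm:Ricci}, every nonempty smooth bounded open set $\Omega\subset(X,g_+)$ satisfies
\begin{equation}\label{eq:iso}
|\partial\Omega|\ge\I_{\theta_M}(|\Omega|).
\end{equation}
Equality holds only for geodesic balls in $\Hy^N$. On each $X$, the constant $\theta_M$ cannot be replaced by a larger one.
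\end{theorem}

This refines the Cheeger bound $|\partial\Omega|\ge n|\Omega|$ of Hijazi, Montiel and Raulot \cite{HMR}. It is an analogue of the inequality of Agostiniani--Fogagnolo--Mazzieri \cite{AFM} and Brendle \cite{Br} for $\Ric\ge0$, with $\theta_M$ in place of the asymptotic volume ratio. Willmore-type inequalities for $\Ric\ge-n$ are studied in \cite{JY}.

Let us outline the proof of Theorem \ref{thm:main}. Wu works with one compactification, the \textbf{type-I} minimizer. He shows that its area-volume defect is nonnegative, and then bounds the defect from above by an integral of the trace-free Ricci tensor. We keep only the first step, but carry it out for every $\tau$. If $g$ realizes $c(\tau)$, then
\begin{equation}\label{eq:AV-intro}
\frac{V(g)}{A(g)}\le\frac{V(\B_\tau)}{A(\B_\tau)} .
\end{equation}
The new observation is that \eqref{eq:AV-intro} says precisely that $\Theta$ decreases at $\tau$. We integrate this information by a barrier argument of the kind used for isoperimetric profiles \cite{BP}. Extremal metrics exist as soon as $\Theta<1$, and we get this strict inequality from volume comparison. No positive mass theorem is used.

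Section \ref{sec:prelim} contains the conformal identities and the maximum principle. Section \ref{sec:defect} proves \eqref{eq:AV-intro} and collects the facts about the model. Test functions are constructed in Section \ref{sec:test}. Theorems \ref{thm:I-II}--\ref{thm:Ricci} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:iso} in Section \ref{sec:iso}.

\section{Escobar--Yamabe compactifications}\label{sec:prelim}

We assume \eqref{eq:H} from now on and write $T=\Ric_{g_+}+ng_+\ge0$. A \emph{compactification} is a metric $g=\rho^2g_+$ where $\rho/r$ is positive and $C^2$ on $\barX$ and smooth in $X$. We put $\gamma=g|_{TM}$. A circle denotes the trace-free part of a tensor. The conformal transformation laws read
\begin{gather}
\rho^2S_g=nN(|\nabla\rho|_g^2-1)-2n\rho\Delta_g\rho,\label{eq:S}\\
\mathring{\Ric}_g=\mathring T-(n-1)\rho^{-1}\mathring\nabla_g^2\rho.\label{eq:Ric}
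\end{gather}
Since $T\ge0$, we have $|T|_g\le\rho^{-2}(R_{g_+}+nN)=o(1)$. In particular $S_g$ is continuous on $\barX$, and $S_g=R_g$ on $M$.

\begin{lemma}\label{lem:identities}
Let $g=\rho^2g_+$ be a compactification with $\kappa:=S_g/(nN)\in C^1(\barX)$. Define
\[
P=-\tfrac1N\Delta_g\rho-\kappa\rho,\qquad Z=-\rho^{-1}\mathring\nabla_g^2\rho .
\]
Then $Z$ is continuous on $\barX$, $P\in C^1(\barX)$, and
\begin{equation}\label{eq:grad}
|\nabla\rho|_g^2=1-2\rho P-\kappa\rho^2 .
\end{equation}
On $M$ we have $H_g=nP$, $\langle\nabla P,\nabla\rho\rangle_g=Z(\nabla\rho,\nabla\rho)$, and
\begin{equation}\label{eq:Gauss}
R_\gamma=n(n-1)(\kappa+P^2)-2(n-1)\langle\nabla P,\nabla\rho\rangle_g .
\end{equation}
With respect to $g_+$, the function $v=1/\rho$ satisfies
\begin{equation}\label{eq:v}
|\nabla v|^2=v^2-2vP-\kappa,\qquad \nabla^2v=(v-P)g_++vZ .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:grad} is a restatement of \eqref{eq:S}. By \eqref{eq:Ric}, $Z$ extends continuously to $\barX$, with boundary value $\mathring{\Ric}_g/(n-1)$. Insert $\nabla_g^2\rho=-(P+\kappa\rho)g-\rho Z$ into the differential of \eqref{eq:grad}. This gives
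\[
dP=Z(\nabla\rho,\cdot)-\tfrac12\rho\,d\kappa ,
\]
so $P\in C^1(\barX)$. On $M$, the vector $\nabla\rho$ is the inward unit normal and $\nabla^2_g\rho=-Pg$. Hence all principal curvatures equal $P$, and
\[
\Ric_g(\nabla\rho,\nabla\rho)=n\kappa+(n-1)Z(\nabla\rho,\nabla\rho).
\]
The Gauss equation now gives \eqref{eq:Gauss}. Finally, \eqref{eq:v} consists of \eqref{eq:grad} and the formula for $\nabla^2_g\rho$, rewritten in the metric $g_+$.
\end{proof}

The next lemma belongs to a family of maximum principles going back to Lee \cite{Lee}. For Einstein metrics, the \textbf{type-I} case is in \cite{Wu}, and the scalar-flat case, including the bound on $R_\gamma$, is in \cite{Z2}.

\begin{lemma}\label{lem:max}
Let $g$ be a compactification with $S_g=nN\kappa$ and $H_g=n\tau$ for real constants $\kappa,\tau$. Then
\[
P\ge\tau\ \text{ in }X,\qquad R_\gamma\le n(n-1)(\kappa+\tau^2)\ \text{ on }M .
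\]
If $X\ne\Hy^N$, then $P>\tau$ in $X$.
\end{lemma}

\begin{proof}
We work in $g_+$. Apply $\Delta$ to $2vP=v^2-|\nabla v|^2-\kappa$, and use Bochner's formula together with $\Delta v=N(v-P)$. The result is
\[
v\Delta P-(n-1)\langle\nabla v,\nabla P\rangle=-|vZ|^2-T(\nabla v,\nabla v)\le0 .
\]
As $P=\tau$ on $M$, we get $P\ge\tau$. Thus the inward derivative of $P$ along $M$ is nonnegative, and \eqref{eq:Gauss} bounds $R_\gamma$.

If $P=\tau$ at an interior point, then $P\equiv\tau$ and $Z\equiv0$, so $\nabla^2v=(v-\tau)g_+$. The proper function $v$ has a minimum point $p$. Integrating along geodesics from $p$ shows that $v-\tau$ is a positive multiple of $\cosh\operatorname{dist}(p,\cdot)$. This forces $X=\Hy^N$ \cite{Ta}.
\end{proof}

For a smooth defining function $r$, \eqref{eq:S} shows that $rS_{\bar g}$ is of class $C^{2,\alpha}$. It vanishes on $M$, so $S_{\bar g}\in C^{1,\alpha}(\barX)$. Under conformal changes $S_g$ transforms exactly as $R_g$ does. After a $C^{3,\alpha}$ conformal change we may therefore assume that $\bar g=r^2g_+$ is \emph{normalized}:
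\[
H_{\bar g}=0,\qquad A(\bar g)=1,\qquad S_{\bar g}\in C^{1,\alpha}(\barX).
\]
Here $\bar g|_{TM}$ can be any $C^{3,\alpha}$ representative of $[h]$ of unit volume. The quantities attached to $\bar g$ are written $\bar\kappa,\bar P,\bar Z,\bar v$. Since $\bar P=0$ on $M$, the function $p=\bar P/r$ is continuous on $\barX$, and
\begin{equation}\label{eq:Rbar}
R_{\bar g|_{TM}}=n(n-1)\bar\kappa-2(n-1)p\quad\text{on }M .
\end{equation}

For $g=u^{4/(n-1)}\bar g$ we have
\[
\E=\int_X\Big(\frac{4n}{n-1}|\nabla u|^2+S_{\bar g}u^2\Big)dv_{\bar g},\quad
V=\int_X|u|^{\frac{2N}{n-1}}dv_{\bar g},\quad A=\int_M|u|^{\frac{2n}{n-1}}d\sigma_{\bar g}.
\]
These formulas define $\T(u)=(\E,V,A)$ for all $u\in H^1(\barX)$. By density, all our infima may be taken over $H^1$. The scaling $g\mapsto\lambda^2g$ multiplies $\E,V,A$ by $\lambda^{n-1},\lambda^{n+1},\lambda^n$.

Let $\kappa,\tau$ be constants. A nonnegative, nonzero critical point of
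\[
\E-n(n-1)\kappa V-2(n-1)\tau A
\]
is positive and $C^{2}$ up to the boundary, by Cherrier's regularity theorem \cite{Ch} and the Hopf lemma. It thus defines a compactification with $S_g=nN\kappa$ and $H_g=n\tau$.

The condition $Y_1^*>0$ is equivalent to coercivity of the quadratic form $\E$ on $H^1(\barX)$.

\begin{lemma}\label{lem:coercive}
If $Y(M,[h])>0$, then $Y_1^*>0$.
\end{lemma}

\begin{proof}
Suppose the lowest eigenvalue of $\E$ is zero. Its eigenfunction gives a compactification with $\kappa=\tau=0$. Suppose instead it is negative. Then the coercive, weakly lower semicontinuous functional $\E+n(n-1)V$ has a nonzero minimizer, which gives a compactification with $\kappa=-1$, $\tau=0$. In both cases $R_\gamma\le0$ by Lemma \ref{lem:max}, a contradiction.
\end{proof}

\section{The area-volume defect and the model balls}\label{sec:defect}

From here on, $\tau>-1$ and $\kappa=1-\tau^2$ unless stated otherwise. We write $\T(\B_\tau)=(\E_\tau,V_\tau,\omega)$, where
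\[
V_\tau=\omega\int_0^\infty\frac{\sinh^nt\,dt}{(\cosh t+\tau)^N},\qquad \E_\tau=nN\kappa V_\tau+2n\tau\omega .
\]
The model level is $c_0(\tau):=I_\tau(\B_\tau)=2(n\kappa V_\tau+\tau\omega)$.

\subsection{The defect formula}
For Einstein metrics and $\tau=0$ the following is Wu's defect formula \cite{Wu}. For the scalar-flat case compare the Heintze--Karcher inequalities in \cite{Z1}.

\begin{lemma}\label{lem:defect}
Let $g$ be a compactification with $S_g=nN\kappa$ and $H_g=n\tau$. There is a function $\beta$, depending only on $N$ and $\tau$ and positive on $(0,\frac1{1+\tau}]$, such that
\begin{equation}\label{eq:defect}
\frac{V_\tau}{\omega}A(g)-V(g)=\int_X(P-\tau)\beta(\rho)\,dv_g .
\end{equation}
In particular $V(g)/A(g)<V_\tau/\omega$ if $X\neq\Hy^N$.
\end{lemma}

\begin{proof}
Let $q(s)=1-2\tau s-\kappa s^2$. Its first positive zero is $s_0=1/(1+\tau)$, and $q'(s_0)=-2$. By \eqref{eq:grad} and Lemma \ref{lem:max}, $0\le|\nabla\rho|^2\le q(\rho)$. The range of $\rho$ is an interval containing $0$, so $\rho\le s_0$. Define
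\[
\phi(s)=q(s)^{-N/2}\int_s^{s_0}q^{N/2-1},\qquad \beta=2s\phi'+N\phi .
\]
The function $Q=q/s$ satisfies $-Q'=s^{-2}+\kappa\ge2(1+\tau)>0$ on $(0,s_0]$. Hence the formula $W(Q(s))=s^{N/2-1}/(s^{-2}+\kappa)$ defines a smooth function $W$ on $[0,\infty)$, and $W'<0$. Using $Q$ as the variable of integration we find
\[
s^{N/2}\phi(s)=\int_0^1x^{N/2-1}W(xQ(s))\,dx .
\]
So $\phi$ is smooth up to $s_0$, and $\beta=2s^{1-N/2}(s^{N/2}\phi)'>0$.

By construction $-q\phi'-\frac N2q'\phi=1$. Also $|\nabla\rho|^2=q(\rho)-2\rho(P-\tau)$ and $-\Delta_g\rho=-\frac N2q'(\rho)+N(P-\tau)$. Therefore
\[
-\dv_g(\phi(\rho)\nabla\rho)=1+(P-\tau)\beta(\rho).
\]
Integration gives \eqref{eq:defect} with $\phi(0)$ in place of $V_\tau/\omega$. Applying this to $\B_\tau$, where $P\equiv\tau$, shows that $\phi(0)=V_\tau/\omega$.
\end{proof}

\subsection{Sharp inequalities for the model}
For $-1<\tau\le1$ define
\[
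\M_\tau(\E,V,A)=\sup_{\lambda>0}\big[\E\lambda^{n-1}-2(n-1)\tau A\lambda^n-n(n-1)\kappa V\lambda^{n+1}\big].
\]
We abbreviate $\M_\tau(\T(u))$ to $\M_\tau(u)$, so that $c(\tau)=\inf_{u\ne0}\M_\tau(u)$. The function $\M_\tau$ is sublinear, and nondecreasing in $\E$. Suppose that $\E>0$, and that $\kappa V>0$ or $\tau A>0$. Then the supremum is attained at the unique positive root of
\begin{equation}\label{eq:root}
\E=2n\tau A\lambda+nN\kappa V\lambda^2 .
\end{equation}
This root is simple, so $\M$ is smooth in $(\tau,\E,V,A)$ at such points. Note that $\M_\tau(\B_\tau)=c_0(\tau)$.

For the range $\tau>1$ we use
\[
\F=\frac{\E+n(n-1)V}{2(n-1)},\qquad F(a)=\inf_{A(u)=a}\F(u),
\]
and, for $\theta>0$, the strictly concave functions
\[
F_\theta(a)=\int_0^a\sqrt{1+(\theta\omega/x)^{2/n}}\,dx=\theta F_1(a/\theta).
\]
Along the family of balls $B_\ell\subset\Hy^N$ we have $d\F=\coth\ell\,dA$ and $A=\omega\sinh^n\ell$. Hence $\F(B_\ell)=F_1(|\partial B_\ell|)$. Put $\Lambda(a)=\int_1^ax^{-2/n}dx$, which tends to infinity since $n\ge2$. Then
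\begin{equation}\label{eq:Ftheta}
F_\theta(a)-a\sim\tfrac12(\theta\omega)^{2/n}\Lambda(a)\qquad(a\to\infty).
\end{equation}
For $\tau>1$, $\lambda^2=\tau^2-1$ and $\eta=\tau/\lambda$, scaling gives
\begin{equation}\label{eq:scale}
I_\tau(g)=2(n-1)\lambda^{1-n}(\F-\eta A)(\lambda^2g).
\end{equation}
Since $\lambda^2\B_\tau$ is the hyperbolic ball with $\coth\ell=\eta$, we conclude that
\begin{equation}\label{eq:Legendre}
\Theta(\tau)=\frac{\sup_a(F(a)-\eta a)}{\sup_a(F_1(a)-\eta a)},\qquad \eta=\frac{\tau}{\sqrt{\tau^2-1}} .
\end{equation}

For a function $z$ on the Euclidean half-space we define $\T(z)$ in the same way, with $\E(z)=\frac{4n}{n-1}\int|\nabla z|^2$. We need the following theorem of Carlen and Loss \cite[Theorem 3.1]{CL}; see also \cite[Theorem 1.1]{MN}. \emph{If $z\in\dot H^1(\mathbb R^N_+)$ and $A(z)>0$, then there is a ball $\lambda^2\B_\sigma$ with the same $V$ and $A$ as $z$, and $\E(z)\ge\E(\lambda^2\B_\sigma)$.}

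\begin{lemma}\label{lem:model}
Every nonzero $z\in\dot H^1(\mathbb R^N_+)$ satisfies
\[
\F(z)\ge F_1(A(z)),\qquad \M_\tau(z)\ge c_0(\tau)\quad(-1<\tau\le1).
\]
Consequently $F=F_1$ and $\Theta\equiv1$ when $X=\Hy^N$.
\end{lemma}

\begin{proof}
By the Carlen--Loss theorem and density, it suffices to treat the balls $\lambda^2\B_\sigma$. We have $V_\sigma'<0$. Since $\B_\sigma$ is critical for $I_\sigma$, also $\E_\sigma'=n(n-1)(1-\sigma^2)V'_\sigma$.

For fixed $\lambda$, the derivative $\partial_\sigma\F(\lambda^2\B_\sigma)$ has the sign of $\sigma^2-1-\lambda^2$. So the minimum occurs at $\sigma=\sqrt{1+\lambda^2}$, where the curvature is $-1$. This is the first inequality.

For the second, let $\lambda$ be the root of \eqref{eq:root} for $\B_\sigma$. Then
\begin{gather*}
N(1-\sigma^2-\kappa\lambda^2)V_\sigma=2(\tau\lambda-\sigma)\omega,\\
\partial_\sigma\M_\tau(\B_\sigma)=n(n-1)\lambda^{n-1}(1-\sigma^2-\kappa\lambda^2)V_\sigma' .
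\end{gather*}
Thus $\partial_\sigma\M_\tau(\B_\sigma)$ has the sign of $\sigma-\tau\lambda$. If it vanishes, then $1=\sigma^2+\kappa\lambda^2=\lambda^2$, so $\sigma=\tau$. The subsets $\{\sigma>\tau\}$ and $\{\sigma<\tau\}$ of $(-1,\infty)\times(-1,1]$ are connected, and both meet $\{\tau=0\}$. Hence the sign is that of $\sigma-\tau$, and the minimum is $\M_\tau(\B_\tau)$.

The last assertion follows because the half-space is conformal to the ball with one boundary point removed.
\end{proof}

We also record the usual form of concentration-compactness.

\begin{lemma}\label{lem:split}
\textup{(i)} Let $u_j\rightharpoonup u$ in $H^1(\barX)$. Along a subsequence, $\T(u_j)\to\T(u)+\T_*$, where $\T_*=(\E_*,V_*,A_*)=\lim\T(u_j-u)$. There are $z_i\in\dot H^1(\mathbb R^N_+)$ with $V(z_i)\to V_*$, $A(z_i)\to A_*$ and $\limsup\E(z_i)\le\E_*$.

\textup{(ii)} For $u\in H^1(\barX)$ and $z\in\dot H^1(\mathbb R^N_+)$, the triple $\T(u)+\T(z)$ is a limit of triples of functions in $H^1(\barX)$.
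\end{lemma}

\begin{proof}
The splitting in (i) is the Brezis--Lieb lemma \cite{BL}. The functions $y_j=u_j-u$ tend to zero in $L^2(X)$ and $L^2(M)$. By Lions' lemma \cite{Li}, the measures $|y_j|^{2N/(n-1)}dv$ and $|y_j|^{2n/(n-1)}d\sigma$ subconverge to purely atomic measures. Given $\varepsilon>0$, choose finitely many atoms carrying all but $\varepsilon$ of the masses. Cut $y_j$ off in disjoint coordinate balls or half-balls around them, on which $\bar g$ is $\varepsilon$-close to Euclidean. The cutoffs add only $o(1)$ to the energy, because $y_j\to0$ in $L^2$. Transplant the pieces to disjoint subsets of the closed half-space, and let $j\to\infty$ and then $\varepsilon\to0$.

For (ii), approximate $z$ by compactly supported functions. Concentrate these at a point of $M$ by dilation, add them to $u$, and apply the splitting.
\end{proof}

\section{Test functions}\label{sec:test}

\subsection{Functions of the distance}
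Conformal factors built from the distance function appear in the volume comparison theorems of Dutta--Javaheri \cite{DJ}, Li--Qing--Shi \cite{LQS} and Wang--Zhou \cite{WZ}. We need an exact formula for their energy.

Let $K\subset X$ be compact and nonempty, let $\ell\ge0$, and put $t=\ell+\operatorname{dist}_{g_+}(\cdot,K)$. We assume that
\begin{equation}\label{eq:vartheta}
|\{t=s\}|=\omega\,\vartheta(s)\sinh^ns\qquad\text{for a.e. }s>\ell,
\end{equation}
where $\vartheta$ is bounded, nonincreasing and right-continuous on $[\ell,\infty)$. Let $\vartheta_\infty$ be its limit at infinity, and let $\mu=-d\vartheta\ge0$. Set
\[
v(t)=\cosh t+\tau,\qquad D(t)=2n\omega\,v^{-n}\sinh^{n+1}t .
\]

\begin{lemma}\label{lem:radial}
The metric $g=v^{-2}g_+$ has a positive Lipschitz conformal factor with respect to $\bar g$. It satisfies $A(g)=\vartheta_\infty\omega$ and
\begin{equation}\label{eq:radial}
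\E(g)=nN\kappa V(g)+2n\tau A(g)-\int_{(\ell,\infty)}D\,d\mu+\mathcal R,
\end{equation}
where $\mathcal R=D(\ell)\vartheta(\ell)-nN\big(v(\ell)^{1-n}+\kappa v(\ell)^{-N}\big)|K|$.
\end{lemma}

\begin{proof}
Norms and derivatives refer to $g_+$ unless indicated. By \eqref{eq:v} and $\bar P=O(r)$,
\[
|\nabla\bar v|^2=\bar v^2+O(1),\qquad|\mathring\nabla^2\bar v|=O(r).
\]
The first estimate, integrated along geodesics and along gradient lines of $\bar v$, shows that $f=t-\log\bar v$ is bounded.

Consider a unit speed minimizing geodesic leaving $K$. The component of $\nabla\bar v$ orthogonal to it has derivative at most $|\mathring\nabla^2\bar v|\le Ce^{-t}$. So this component is uniformly bounded, and $(d\log\bar v/dt)^2=1+O(r^2)$. For large $t$ this derivative cannot change sign. On all sufficiently long geodesics it is positive there, because $f$ is bounded. Hence, almost everywhere near $M$,
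\begin{equation}\label{eq:angle}
\langle\nabla\log\bar v,\nabla t\rangle=1+O(r^2),\qquad|\nabla f|=O(r).
\end{equation}
So $f$ is Lipschitz for $\bar g$, and so is the conformal factor $u=(rv)^{-(n-1)/2}$.

As $s\to\infty$, the volume of $\{t<s\}=\{r>e^{f-s}\}$ is asymptotic to $\frac1ne^{ns}\int_Me^{-nf}d\sigma_{\bar g}$. By \eqref{eq:vartheta} it is also asymptotic to $\frac1n2^{-n}e^{ns}\vartheta_\infty\omega$. Since $rv=\frac12e^f$ on $M$, we get $A(g)=\vartheta_\infty\omega$.

Let $U=v^{-(n-1)/2}$. A direct computation gives
\[
\Big(\frac{4n}{n-1}|\nabla u|_{\bar g}^2+S_{\bar g}u^2\Big)dv_{\bar g}
=\Big(\frac{4n}{n-1}|\nabla U|^2-nNU^2+2n\dv(U^2\nabla\log\bar v)\Big)dv_{g_+} .
\]
As functions of $t$,
\[
\omega\Big(\frac{4n}{n-1}U'^2-nNU^2\Big)\sinh^nt=nN\kappa\,\omega v^{-N}\sinh^nt-D'(t).
\]
Integrate the first identity over $\{t<s\}$ for a.e.\ $s$. The set $K$ contributes $-nNv(\ell)^{1-n}|K|$ to the first two terms on the right. Outside $K$, use the coarea formula and integrate $D'\vartheta$ by parts. By \eqref{eq:angle}, the terms at $t=s$ add up to
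\[
2n\omega\vartheta(s)\,v^{-n}\sinh^ns\,\big(v(1+O(e^{-2s}))-\sinh s\big)\longrightarrow2n\tau\vartheta_\infty\omega .
\]
The remaining terms converge to those in \eqref{eq:radial}, by monotone convergence.
\end{proof}

\begin{proposition}\label{prop:strict}
If $X\ne\Hy^N$ and $-1<\tau\le1$, then $c(\tau)<c_0(\tau)$.
\end{proposition}

\begin{proof}
Let $K$ be a point and $\ell=0$. By the Bishop--Gromov theorem \eqref{eq:vartheta} holds, with $\vartheta(0)=1$ and $\mu\ne0$. Also $\mathcal R=0$. Put
\[
V^t=\omega\int_0^tv^{-N}\sinh^ns\,ds,\qquad \E^t=nN\kappa V^t-D(t).
\]
Lemma \ref{lem:radial} and Fubini's theorem give
\[
\T(g)=\vartheta_\infty\T(\B_\tau)+\int(\E^t,V^t,0)\,d\mu(t),\qquad\vartheta_\infty+\int d\mu=1 .
\]
By sublinearity, it is enough to show that $\M_\tau(\E^t,V^t,0)<c_0(\tau)$ for each $t$. Since $\kappa V^t\ge0$ and $nN\kappa V^t\ge\E^t$,
\[
\M_\tau(\E^t,V^t,0)\le\max\{\E^t,0\}\,\sup_\lambda\Big(\lambda^{n-1}-\frac{n-1}{N}\lambda^{n+1}\Big)=\frac2N\max\{\E^t,0\}.
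\]
Let $\psi=\sinh t/v$, and let a dot denote $v\,d/dt$. Then
\[
\dot\psi=\frac{1+\tau\cosh t}{v},\qquad \dot\psi^2+\kappa\psi^2=1,\qquad\ddot\psi=-\kappa\psi .
\]
Integrating the derivative of $\psi^{n-1}\dot\psi$ yields
\[
n\kappa V^t+\omega\psi^{n-1}\dot\psi=(n-1)\omega\int_0^t\psi^{n-2}v^{-1}ds .
\]
The right-hand side is positive, and it increases strictly to $c_0(\tau)/2$ as $t\to\infty$. Moreover
\[
\frac1ND+\omega\psi^{n-1}\dot\psi\ge\omega\psi^{n-1}(\psi\sinh t+\dot\psi)=\omega\psi^{n-1}\cosh t>0 .
\]
Hence $\frac2N\E^t=2n\kappa V^t-\frac2ND<c_0(\tau)$.
\end{proof}

\subsection{Expansions at infinity}

\begin{lemma}\label{lem:expansion}
Let $\bar g$ be normalized, let $\gamma=\bar g|_{TM}$, and put $y_\gamma=\frac1{2n(n-1)}\int_MR_\gamma\,d\sigma_\gamma$. Then
\begin{equation}\label{eq:Fupper}
F(a)\le a+(y_\gamma+o(1))\Lambda(a)\qquad(a\to\infty).
\end{equation}
The sets $\Omega_\varepsilon=\{r>\varepsilon\}\subset(X,g_+)$ satisfy $n|\Omega_\varepsilon|\sim\varepsilon^{-n}$ and
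\begin{equation}\label{eq:Omega}
|\partial\Omega_\varepsilon|-n|\Omega_\varepsilon|=(y_\gamma+o(1))\Lambda(\varepsilon^{-n})\qquad(\varepsilon\to0).
\end{equation}
\end{lemma}

\begin{proof}
For $m>0$ let $g_m=(1+mr)^{-2}\bar g=(\bar v+m)^{-2}g_+$. By \eqref{eq:v},
\[
S_{g_m}=nN(\bar\kappa-m^2-2mpr),\qquad H_{g_m}=nm,\qquad A(g_m)=1 .
\]
The metric $m^2g_m$ has area $a=m^n$, and $2(n-1)(\F(m^2g_m)-a)=m^{n-1}G$, where
\[
G=nN\int_X(\bar\kappa-2mpr)\,dv_{g_m}+2m\big(1-nmV(g_m)\big).
\]
Write $x=mr$. Apply the divergence theorem in $\bar g$ to $(1+x)^{-n}\nabla r$, and use Lemma \ref{lem:identities}. This gives
\[
m\big(1-nmV(g_m)\big)=\int_X\big[Nx(1+x)(\bar\kappa+p)-nx^2(\bar\kappa+2p)\big]dv_{g_m}.
\]
Therefore
\[
G=\int_X\big[nN\bar\kappa+2(\bar\kappa-(n-1)p)(Nx+x^2)\big](1+x)^{-N}dv_{\bar g}.
\]
For $n\ge3$ we have
\[
\int_0^\infty\frac{dx}{(1+x)^N}=\frac1n,\qquad\int_0^\infty\frac{Nx+x^2}{(1+x)^N}\,dx=\frac1{n-2}.
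\]
So \eqref{eq:Rbar} gives $mG\to\frac1{n-2}\int_MR_\gamma$. For $n=2$ the second integral diverges logarithmically, and $mG/\log m\to\int_M2(\bar\kappa-p)=\int_MR_\gamma$. In both cases \eqref{eq:Fupper} follows.

Let $\nu=\nabla\bar v/|\nabla\bar v|$ near $M$, computed in $g_+$. By \eqref{eq:v}, Lemma \ref{lem:identities} and \eqref{eq:Rbar},
\[
\dv\nu=\frac{n(\bar v-\bar P)-\bar v\bar Z(\nu,\nu)}{|\nabla\bar v|}
=n+r^2\Big(\frac n2\bar\kappa-p\Big)+o(r^2)=n+\frac{r^2R_\gamma}{2(n-1)}+o(r^2).
\]
Integrate over the part of $\Omega_\varepsilon$ in a fixed collar. Since $\int_\varepsilon^1r^{1-n}dr=\frac1n\Lambda(\varepsilon^{-n})$, we obtain \eqref{eq:Omega}. The asymptotics of $|\Omega_\varepsilon|$ follow from $dv_{g_+}=r^{-N}dv_{\bar g}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Lemmas \ref{lem:coercive} and \ref{lem:model} give the assertions of Theorem \ref{thm:main} about $Y_1^*$ and about $\Hy^N$. In Sections \ref{sec:sph}--\ref{sec:limit} we assume that $\E$ is coercive and that $X\ne\Hy^N$.

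\subsection{The range $-1<\tau\le1$}\label{sec:sph}

\begin{lemma}\label{lem:exist1}
The function $c$ is positive and lower semicontinuous on $(-1,1]$. For $\tau<1$, there is a compactification $g$ with $S_g=nN\kappa$, $H_g=n\tau$ and $\M_\tau(g)=I_\tau(g)=c(\tau)$.
\end{lemma}

\begin{proof}
Introduce the linear functions
\[
\mathcal N=\E-2n\tau A-nN\kappa V,\qquad J=\frac1n\E+(n-1)\kappa V,
\]
so that $I_\tau=J+\frac{n-1}n\mathcal N$. If $\E>0$ and $\mathcal N\le0$, then the root of \eqref{eq:root} is at most $1$. Since $J$ increases under scaling, it follows that $\M_\tau\le J$, with equality when $\mathcal N=0$.

Take a minimizing sequence $u_j\ge0$ for $\M_\tau$, scaled so that $\mathcal N(u_j)=0$. Then $\E(u_j)\le nJ(u_j)$ is bounded. By coercivity and the Sobolev and trace inequalities, $\mathcal N=0$ implies
\[
\E\le C\big(\E^{\frac n{n-1}}+\E^{\frac N{n-1}}\big).
\]
Hence $\E(u_j)\ge\delta>0$, and $c(\tau)>0$.

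These bounds are locally uniform in $\tau$. Let $\tau_j\to\tau$, and let $u_j$ be almost minimizers for $\tau_j$, scaled in the same way. Their triples subconverge to one with $\E>0$ and $\mathcal N=0$, where $\M$ is continuous. So $\M_\tau(u_j)-\M_{\tau_j}(u_j)\to0$, which proves lower semicontinuity.

Now fix $\tau<1$ and apply Lemma \ref{lem:split} to the minimizing sequence, with weak limit $u$:
\[
c(\tau)=J(u)+J(\T_*),\qquad0=\mathcal N(u)+\mathcal N(\T_*).
\]
Suppose that $u=0$ or $\mathcal N(u)>0$. Then $\mathcal N(\T_*)\le0$ and $\T_*\ne0$, so $\E_*>0$ by the Sobolev and trace inequalities. Lemmas \ref{lem:model} and \ref{lem:split} give
\[
c_0(\tau)\le\M_\tau(\T_*)\le J(\T_*)\le c(\tau),
\]
contrary to Proposition \ref{prop:strict}. Therefore $u\ne0$ and $\mathcal N(u)\le0$. It follows that $\M_\tau(u)\le J(u)\le c(\tau)$, so $u$ is a minimizer. After scaling it so that $\mathcal N(u)=0$, we have $dI_\tau=d\M_\tau=0$ at $u$.
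\end{proof}

\begin{proposition}\label{prop:sph}
On $(-1,1]$, $\Theta$ takes values in $(0,1)$ and is strictly decreasing.
\end{proposition}

\begin{proof}
The bounds have been proved. Fix $\tau<1$, take $g$ from Lemma \ref{lem:exist1}, and let $m(\sigma)=\M_\sigma(g)$. Then $c\le m$, with equality at $\tau$. Writing $V=V(g)$ and $A=A(g)$, we have
\[
m(\tau)=2(n\kappa V+\tau A),\qquad m'(\tau)=2(n-1)(n\tau V-A).
\]
Since $\B_\tau$ is critical for $I_\tau$, the same formulas give $c_0$ and $c_0'$ in terms of $V_\tau$ and $\omega$. Put $x=V/A$ and $x_0=V_\tau/\omega$. Using $\kappa+\tau^2=1$, we find
\[
\frac{d}{d\sigma}\Big|_{\sigma=\tau}\log\frac{m}{c_0}=\frac{n(n-1)(x-x_0)}{(n\kappa x+\tau)(n\kappa x_0+\tau)} .
\]
Both factors in the denominator are positive, and $x<x_0$ by Lemma \ref{lem:defect}. Thus $\Theta(\sigma)<\Theta(\tau)$ for $\sigma$ slightly larger than $\tau$.

Let $-1<\tau_1<\tau_2\le1$. By lower semicontinuity, $\Theta$ attains its minimum on $[\tau_1,\tau_2]$. We have just seen that this can happen only at $\tau_2$. So $\Theta(\tau_2)<\Theta(\tau_1)$.
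\end{proof}

\subsection{The range $\tau\ge1$}\label{sec:hyp}
Since $\E\ge0$, scaling gives
\[
F(a)\le F(a')\le(a'/a)^{N/n}F(a)\qquad(0<a\le a').
\]
Scaling also gives $F(a)\sim\frac{Y_2^*}{2(n-1)}a^{(n-1)/n}$ as $a\to0$. By \eqref{eq:Theta01} and $Y_2(\B^N)=2n\omega^{1/n}$, this means
\begin{equation}\label{eq:small}
F(a)\sim F_{\Theta(1)}(a)\qquad(a\to0).
\end{equation}
In particular $F$ is continuous on $[0,\infty)$, with $F(0)=0$. By \eqref{eq:Legendre}, $\Theta(\tau)>0$ for $\tau>1$.

Let $g$ be a compactification with $S_g=-nN$ and $H_g=n\eta$. Then $\F(g)=\frac n{n-1}(\eta A-V)$. Suppose that $\eta>1$, and define $b$ by $F_1'(b)=\eta$. Apply Lemma \ref{lem:defect} to $(\eta^2-1)g$. It says that $V/A$ is smaller for $g$ than for the hyperbolic ball of boundary area $b$. Equivalently,
\begin{equation}\label{eq:chord}
\frac{\F(g)}{A(g)}>\frac{F_1(b)}{b}.
\end{equation}
We will use repeatedly that $F_1(b)/b$ is strictly decreasing in $b$.

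\begin{lemma}\label{lem:exist2}
If $F(a)<F_1(a)$, then $F(a)$ is attained by a compactification with $S_g=-nN$ and $H_g=n\eta$ for some $\eta>0$. There is a smooth function $\widehat F\ge F$ on $(0,\infty)$ with $\widehat F(a)=F(a)$ and $\widehat F'(a)=\eta$.
\end{lemma}

\begin{proof}
Let $u$ be the weak limit of a nonnegative minimizing sequence, and put $b=a-A(u)\ge0$. By Lemmas \ref{lem:model} and \ref{lem:split}(i),
\[
F(a)\ge\F(u)+F_1(b).
\]
In particular $b<a$. Suppose that $b>0$. Lemma \ref{lem:split}(ii) and the continuity of $F$ give
\[
F(a)\le\F(u')+F_1(a-A(u'))\qquad\text{whenever }A(u')<a .
\]
So $u$ minimizes the right-hand side, and it defines a compactification with $S_g=-nN$ and $H_g=nF_1'(b)$. Now \eqref{eq:chord} yields $F(a)>aF_1(b)/b>F_1(a)$, a contradiction.

Hence $b=0$ and $u$ is a minimizer. Its Lagrange multiplier $\eta$ is positive because $\F(u)>0$. Take $\widehat F(x)=\F((x/a)^{2/n}g)$. Then $\widehat F'(a)=(\E+nNV)/(2na)=\eta$.
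\end{proof}

\begin{lemma}\label{lem:crossing}
Let $0<\theta<1$. If $F(a)\le F_\theta(a)$ for some $a>0$, then $F<F_\theta$ on $(a,\infty)$. Moreover, $F<F_{\Theta(1)}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $F_\theta<F_1$, Lemma \ref{lem:exist2} applies at $a$. We claim that $\eta<F_\theta'(a)$. This is clear if $\eta\le1$. Otherwise \eqref{eq:chord} gives
\[
\frac{F_1(b)}b<\frac{F(a)}a\le\frac{F_1(a/\theta)}{a/\theta}.
\]
So $b>a/\theta$, and $\eta=F_1'(b)<F_1'(a/\theta)=F_\theta'(a)$.

Thus, immediately to the right of any positive point where $F-F_\theta\le0$, this difference is strictly smaller. Its minimum on an interval $[a,a']$ is therefore attained only at $a'$. This proves the first assertion.

By \eqref{eq:small} and the first assertion, $F<F_\theta$ on $(0,\infty)$ for every $\theta\in(\Theta(1),1)$. Hence $F\le F_{\Theta(1)}$. One more application of the first assertion makes the inequality strict.
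\end{proof}

\begin{proposition}\label{prop:hyp}
$\Theta$ is strictly decreasing on $[1,\infty)$.
\end{proposition}

\begin{proof}
For $\eta>1$ let $L_{\theta,\eta}$ be the tangent line to $F_\theta$ of slope $\eta$:
\[
L_{\theta,\eta}(a)=\eta a+\theta\sup_x(F_1(x)-\eta x).
\]
By \eqref{eq:Legendre}, $\Theta(\tau)$ is the least $\theta$ for which $F\le L_{\theta,\eta}$. Let $1\le\tau_1<\tau_2$, with corresponding slopes $\infty\ge\eta_1>\eta_2>1$, and let $\theta=\Theta(\tau_1)$. It suffices to prove that $\inf_{[0,\infty)}(L_{\theta,\eta_2}-F)>0$.

If $\tau_1=1$, Lemma \ref{lem:crossing} gives $F<F_\theta\le L_{\theta,\eta_2}$ on $(0,\infty)$. Also $L_{\theta,\eta_2}(0)>0$, and $L_{\theta,\eta_2}-F_\theta\to\infty$ at infinity. So the infimum is positive. In particular $\Theta<\Theta(1)<1$ on $(1,\infty)$.

If $\tau_1>1$, let $a_1$ be the point where $L_{\theta,\eta_1}$ touches $F_\theta$. Then $F(a_1)\le F_\theta(a_1)$. By Lemma \ref{lem:crossing}, $F<F_\theta\le L_{\theta,\eta_2}$ on $(a_1,\infty)$. On $[0,a_1]$ we have $F\le L_{\theta,\eta_1}<L_{\theta,\eta_2}$, by strict concavity of $F_\theta$. Again the infimum is positive.
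\end{proof}

\subsection{The limit $\tau\to\infty$}\label{sec:limit}
We first show that
\begin{equation}\label{eq:Flower}
F\ge F_{\theta_M}\qquad\text{if }Y(M,[h])>0 .
\end{equation}
By Lemma \ref{lem:crossing}, Lemma \ref{lem:exist2} applies at every $a>0$. Lemma \ref{lem:max} bounds the boundary scalar curvature of the minimizer, and gives
\[
n(n-1)(\theta_M\omega)^{2/n}=Y(M,[h])\le n(n-1)(\eta^2-1)a^{2/n}.
\]
That is, $\widehat F'(a)=\eta\ge F'_{\theta_M}(a)$. So for $0<\theta<\theta_M$, the function $F-F_\theta$ takes smaller values immediately to the left of every $a>0$. Its minimum on $[0,a]$ is then attained at $0$, where it vanishes. Letting $\theta\to\theta_M$ proves \eqref{eq:Flower}. By \eqref{eq:Legendre}, $\Theta(\tau)\ge\theta_M$ for $\tau>1$. This is trivially true as well when $\theta_M=0$.

Conversely, let $\theta>\theta_M$. Choose a unit volume metric $\gamma\in[h]$ with $y_\gamma<\frac12(\theta\omega)^{2/n}$. By \eqref{eq:Ftheta} and \eqref{eq:Fupper}, $F\le F_\theta$ on some interval $[a_0,\infty)$. Hence
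\[
\sup_a(F(a)-\eta a)\le\max\Big\{F(a_0),\ \theta\sup_a(F_1(a)-\eta a)\Big\}.
\]
The last supremum tends to infinity as $\eta\downarrow1$, by \eqref{eq:Ftheta}. So $\limsup_{\tau\to\infty}\Theta(\tau)\le\theta$. Together with Propositions \ref{prop:sph} and \ref{prop:hyp}, this proves Theorem \ref{thm:main}. \qed

\subsection{The relative comparison inequalities and rigidity}
If $X\ne\Hy^N$, Theorem \ref{thm:main} gives
\[
1>\Theta(0)>\Theta(1)>\theta_M .
\]
For $\Hy^N$ all four numbers are equal. In the Einstein case $Y_i^*=Y_i$, so \eqref{eq:Theta01} yields Theorem \ref{thm:I-II}. In general $Y_1\ge Y_1^*$, which yields \eqref{eq:Chang} and its equality case.

\subsection{Optimality of the decay condition}
To finish the proof of Theorem \ref{thm:Ricci}, choose $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi>0$ on $[1,2]$. Solve
\[
\psi''=(1-\chi)\psi,\qquad\psi(0)=0,\quad\psi'(0)=1 .
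\]
Then $\psi'\ge1$ and $\psi'^2-\psi^2\le1$. So the metric $g_0=dt^2+\psi^2g_{\Sph^n}$ on $\mathbb R^N$ has $\Ric\ge(-n+\chi)g_0$. For large $t$ we have $\psi=\alpha_1e^t+\alpha_2e^{-t}$ with $\alpha_1>0$. Thus $g_0$ is smoothly conformally compact with $r=e^{-t}$, its conformal infinity is round, and $R_{g_0}+nN=O(r^2)$.

Let $\varphi_x$ be the flow of a divergence-free vector field on $\Sph^n$ that is not Killing. Fix $0\ne f\in C_c^\infty(1,2)$, and put
\[
g_+=dt^2+\psi^2\gamma_t,\qquad\gamma_t=\varphi_{\varepsilon f(t)}^*g_{\Sph^n}.
\]
For small $\varepsilon\ne0$ we still have $\Ric_{g_+}\ge-ng_+$, and nothing has changed near infinity.

Define $s(t)\in(0,\pi/2)$ by $ds/\sin s=dt/\psi$ and $s(\infty)=\pi/2$. Then
\[
g=(\sin s/\psi)^2g_+=ds^2+\sin^2s\,\gamma_t
\]
is a compactification with totally geodesic boundary. Its slices have the same scalar curvature, volume form and mean curvature as those of the hemisphere. By the Gauss and Riccati equations, $R_g=nN-|\mathring L|^2$, where $\mathring L\not\equiv0$ is the trace-free second fundamental form of the slices. Since $V(g)=\vol(\Sph^N_+)$, it follows that $Y_1<Y_1(\Sph^N_+)$. But $Y(M,[h])=Y(\Sph^n)$, so \eqref{eq:Chang} fails. \qed

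\section{The isoperimetric inequality}\label{sec:iso}

Assume now that $Y(M,[h])>0$. By Theorem \ref{thm:main}, $0<\theta_M\le1$, and $\theta_M=1$ only for $\Hy^N$. The lower bound \eqref{eq:Flower} holds in all cases, since $F=F_1$ for $\Hy^N$. When $K$ is a point and $g_+$ is Einstein, the next lemma is the volume comparison of \cite{DJ,LQS}.

\begin{lemma}\label{lem:Willmore}
If $K$ and $\ell$ satisfy \eqref{eq:vartheta}, then $\vartheta_\infty\ge\theta_M$.
\end{lemma}

\begin{proof}
Take $g$ as in Lemma \ref{lem:radial} and let $\tau\to\infty$. Then
\[
\kappa<0,\qquad\mathcal R=O(\tau^{1-n}),\qquad V(g)\ge\vartheta_\infty V_\tau-O(\tau^{-N}).
\]
By \eqref{eq:radial},
\[
I_\tau(g)\le2n\kappa V(g)+2\tau A(g)+\mathcal R\le\vartheta_\infty c_0(\tau)+O(\tau^{1-n}).
\]
Also $A(g)=\vartheta_\infty\omega>0$. Apply \eqref{eq:scale} to both $g$ and $\B_\tau$. With $a=\vartheta_\infty\omega(\tau^2-1)^{n/2}$, we obtain
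\[
F(a)\le F_{\vartheta_\infty}(a)+O(1)\qquad(a\to\infty).
\]
By \eqref{eq:Flower} and \eqref{eq:Ftheta}, this forces $\vartheta_\infty\ge\theta_M$.
\end{proof}

We use two facts about a complete noncompact manifold with Ricci curvature bounded below and with volumes of unit balls bounded away from zero. First, its isoperimetric profile $\I_X$ is continuous \cite{MFN}. Second, by \cite[Theorem 1.1]{AFP}, for every $x>0$ there are a bounded isoperimetric region $\Omega\subset X$, possibly empty, and at most countably many sets $Z_j$ in pointed limits of $X$ at infinity, such that
\begin{equation}\label{eq:decomp}
x=|\Omega|+\sum_j|Z_j|,\qquad\I_X(x)=\Per(\Omega)+\sum_j\Per(Z_j).
\end{equation}
In our setting $|\nabla r|_{\bar g}=1$ on $M$, so all limits at infinity are $\Hy^N$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
At $x=\theta|B_\ell|$ we have $\I_\theta'(x)=n\coth\ell$. Hence $\I_\theta$ is concave, subadditive, and increasing in $\theta$.

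\emph{The inequality.} Fix $0<\theta<\theta_M$ and $x_0>0$. Suppose that the minimum of $\I_X-\I_\theta$ on $[0,x_0]$ is negative, and is attained at $x$. In \eqref{eq:decomp} we have $\Per(Z_j)\ge\I_1(|Z_j|)\ge\I_\theta(|Z_j|)$. By subadditivity,
\[
\Per(\Omega)-\I_\theta(|\Omega|)\le\I_X(x)-\I_\theta(x)<0 .
\]
So $|\Omega|>0$, and $\Omega$ minimizes $\Per-\I_\theta(|\cdot|)$ among sets of volume at most $x_0$. Define $\ell$ by $|\Omega|=\theta|B_\ell|$. Inward variations show that the mean curvature of $\partial\Omega$ is at most $n\coth\ell$ at all regular points.

Every point of $\partial\Omega$ that is nearest to an exterior point is regular; see \cite[Appendix C]{Gr} and \cite{Mo}. The Heintze--Karcher comparison \cite{HK} therefore applies along all minimizing geodesics leaving $K=\overline\Omega$. It shows that the normal Jacobian divided by $\sinh^nt$ is nonincreasing. Hence \eqref{eq:vartheta} holds, and
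\[
\vartheta_\infty\le\frac{\Per(\Omega)}{\omega\sinh^n\ell}<\theta<\theta_M .
\]
This contradicts Lemma \ref{lem:Willmore}. So $\I_X\ge\I_\theta$, and \eqref{eq:iso} follows on letting $\theta\to\theta_M$.

\emph{Rigidity.} Suppose that equality holds for $\Omega$, and write $|\Omega|=\theta_M|B_\ell|$. By the first variation formula, $\partial\Omega$ has constant mean curvature $n\coth\ell$. The inward Heintze--Karcher comparison shows that the inradius $d$ of $\Omega$ is at most $\ell$, and that
\[
\frac{|B_\ell|}{|\partial B_\ell|}=\frac{|\Omega|}{|\partial\Omega|}\le\int_0^d\frac{\sinh^n(\ell-s)}{\sinh^n\ell}\,ds .
\]
Hence $d=\ell$. Kasue's theorem \cite{Ka} states that a compact connected manifold with $\Ric\ge-n$, boundary mean curvature at least $n\coth\ell$, and inradius $\ell$ is isometric to $B_\ell$. So some component of $\Omega$ is isometric to $B_\ell$. Then $\theta_M\ge1$, so $X=\Hy^N$ and $\Omega$ is a ball.

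\emph{Optimality.} From $\I_\theta'=n\sqrt{1+(\theta\omega/\I_\theta)^{2/n}}$ we get
\[
\I_\theta(x)-nx\sim\tfrac12(\theta\omega)^{2/n}\Lambda(nx)\qquad(x\to\infty).
\]
Suppose that \eqref{eq:iso} holds with $\theta$ in place of $\theta_M$. Then \eqref{eq:Omega} gives $y_\gamma\ge\frac12(\theta\omega)^{2/n}$ for every unit volume $\gamma\in[h]$. Taking the infimum over $\gamma$ yields $\theta\le\theta_M$.
\end{proof}

\begin{thebibliography}{MFN}

\bibitem[AFM]{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem[AFP]{AFP} G. Antonelli, M. Fogagnolo and M. Pozzetta, \emph{The isoperimetric problem on Riemannian manifolds via Gromov--Hausdorff asymptotic analysis}, arXiv:2101.12711.

\bibitem[BP]{BP} C. Bavard and P. Pansu, \emph{Sur le volume minimal de $\mathbb R^2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 479--490.

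\bibitem[Br]{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem[BL]{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[CL]{CL} E. Carlen and M. Loss, \emph{On the minimization of symmetric functionals}, Rev. Math. Phys. \textbf{6} (1994), 1011--1032.

\bibitem[CG]{CG} S.-Y. A. Chang and Y. Ge, \emph{On the problem of filling by a Poincar\'e--Einstein metric in dimension 4}, arXiv:2509.18430.

\bibitem[CLW]{CLW} X. Chen, M. Lai and F. Wang, \emph{Escobar--Yamabe compactifications for Poincar\'e--Einstein manifolds and rigidity theorems}, Adv. Math. (2019); arXiv:1712.02540.

\bibitem[Ch]{Ch} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

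\bibitem[DJ]{DJ} S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. \textbf{224} (2010), 525--538.

\bibitem[Es1]{Es1} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem[Es2]{Es2} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. \textbf{136} (1992), 1--50.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, \emph{Conformal invariants}, Ast\'erisque, hors s\'erie (1985), 95--116.

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[Gr]{Gr} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

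\bibitem[GH]{GH} M. J. Gursky and Q. Han, \emph{Non-existence of Poincar\'e--Einstein manifolds with prescribed conformal infinity}, Geom. Funct. Anal. \textbf{27} (2017), 863--879.

\bibitem[HL]{HL} Z.-C. Han and Y. Y. Li, \emph{The Yamabe problem on manifolds with boundary: existence and compactness results}, Duke Math. J. \textbf{99} (1999), 489--542.

\bibitem[HK]{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.

\bibitem[HMR]{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity}, arXiv:1909.04902.

\bibitem[JY]{JY} X. Jin and J. Yin, \emph{Willmore-type inequality for closed hypersurfaces in complete manifolds with Ricci curvature bounded below}, arXiv:2402.02465.

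\bibitem[Ka]{Ka} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem[Lee]{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. \textbf{3} (1995), 253--271.

\bibitem[LQS]{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4385--4413.

\bibitem[Li]{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I, II}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201; no.~2, 45--121.

\bibitem[MN]{MN} F. Maggi and R. Neumayer, \emph{A bridge between Sobolev and Escobar inequalities and beyond}, J. Funct. Anal. \textbf{273} (2017), 2070--2106.

\bibitem[Mo]{Mo} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

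\bibitem[MFN]{MFN} A. E. Mu\~noz Flores and S. Nardulli, \emph{Local H\"older continuity of the isoperimetric profile in complete noncompact Riemannian manifolds with bounded geometry}, Geom. Dedicata \textbf{201} (2019), 1--12.

\bibitem[Ta]{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem[WZ]{WZ} F. Wang and H. Zhou, \emph{Lower bounds for the relative volume of Poincar\'e--Einstein manifolds}, J. Geom. Anal. \textbf{36} (2026), Paper No. 32.

\bibitem[WW1]{WW1} X. Wang and Z. Wang, \emph{On a sharp inequality relating Yamabe invariants on a Poincar\'e--Einstein manifold}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4923--4929.

\bibitem[WW2]{WW2} X. Wang and Z. Wang, \emph{A sharp inequality relating Yamabe invariants on asymptotically Poincar\'e--Einstein manifolds with a Ricci curvature lower bound}, Commun. Contemp. Math. (2025).

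\bibitem[Wu]{Wu} N. Wu, \emph{A sharp relative comparison inequality for conformal fill-ins of Poincar\'e--Einstein manifolds}, arXiv:2607.13742.

\bibitem[Z1]{Z1} H. Zhou, \emph{Heintze--Karcher type inequalities for fractional GJMS operators}, arXiv:2402.18160.

\bibitem[Z2]{Z2} H. Zhou, \emph{Comparison theorems for fractional GJMS operators}, arXiv:2607.12859.

\end{thebibliography}

\end{document}
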